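\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ht}{H_{\mathrm{tip}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title[Type IIb mean curvature flow]{Characterization and growth rate of Type IIb solutions to mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give necessary and sufficient conditions for a longtime mean curvature flow to be Type IIb. A rotationally symmetric entire graph, convex or not, is Type IIb exactly when its profile violates Ahlfors' three-point condition. A convex solution, symmetric or not, is Type IIb exactly when its recession cone has empty interior, and we bound its maximal curvature from both sides in terms of the initial data. For every convex entire graph of superlinear growth in $\R^{n+1}$, $n\ge2$, we also find the asymptotic speed of the tip and show that the tip is modelled on translating solitons. In $\R^3$ the model is always the bowl.
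\end{abstract}

\section{Introduction}

A family of complete hypersurfaces $M_t=x(M^n,t)\subset\R^{n+1}$ moves by mean curvature if $\partial_tx=-H\nu$, where $\nu$ is the outer unit normal. For the graph of a function $u(y,t)$, $y\in\R^n$, the equation reads
\begin{equation}\label{graph}
u_t=\Delta u-\frac{D^2u(Du,Du)}{1+|Du|^2}.
\end{equation}
By Ecker and Huisken \cite{EH91}, every locally Lipschitz $u_0$ on $\R^n$ is the initial value of a solution defined for all $t\geq0$. Our solutions are smooth for $t>0$ and continuous up to $t=0$.

\begin{defn}
A solution on $[0,\infty)$ with second fundamental form $A$ is \emph{Type III} if $\sup_{M^n\times(0,\infty)}t|A|^2<\infty$, and \emph{Type IIb} otherwise.
\end{defn}

Entire graphs with bounded gradient are Type III \cite{EH89}. Cheng \cite{Ch} proved that a convex, rotationally symmetric graph with $n\ge2$ is Type IIb if $u_0'(r)\ge cr^{\epsilon}$ for large $r$, where $c,\epsilon>0$. For each $\gamma>0$, Isenberg, Wu and Zhang \cite{IWZ} later constructed a family of such graphs, growing like $r^{1+\gamma}$, whose maximal curvature is comparable to $t^{(\gamma-1)/2}$ and whose tip converges to the bowl soliton of \cite{AW}. Convergence to the bowl was also known for initial data asymptotic to it \cite{CSS}.

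Our first theorem settles the type problem in the rotationally symmetric class, without convexity. There we regard the profile $u_0$ as an even function on $\R$.

\begin{thm}\label{radial}
(A) A rotationally symmetric solution of \eqref{graph} is Type III if and only if there is a constant $\kappa$ such that, for all $a<b<c$,
\begin{equation}\label{three}
\begin{split}
\min\{u_0(a),u_0(c)\}-\kappa(c-a)&\le u_0(b)\\
&\le\max\{u_0(a),u_0(c)\}+\kappa(c-a).
\end{split}
\end{equation}
In that case $t|A|^2\le C(n,\kappa)$. For $n=1$ the same holds without symmetry.

(B) Any solution of \eqref{graph} with $\limsup_{r\to\infty}r^{-1}\min_{|y|=r}u_0(y)=\infty$ is Type IIb.
\end{thm}

Condition \eqref{three} is Ahlfors' three-point condition for the graph of the profile. It says that this curve is a quasiline.

Next we keep convexity and drop symmetry. A \emph{convex solution} is a family of closed sets $K_t$, $t\ge0$, whose nonempty boundaries $M_t$ are properly embedded and move by mean curvature for $t>0$, and for which $K_0$ is convex with nonempty interior and connected boundary. We require $K_t$ and $M_t$ to be continuous in $t\geq 0$ in the local Hausdorff sense. All $K_t$ are then convex (Proposition \ref{basic}). The epigraphs of a solution of \eqref{graph} with $u_0$ convex are an example.

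Let $\rec K_0=\{v:K_0+v\subset K_0\}$ be the recession cone. For a bounded convex set $Q$, let $\sigma(Q)$ be the least area of an orthogonal projection of $Q$ to a $2$-plane. Put
$$
\Lambda(t)=\sup_{x\in K_0}\ \inf\{R>0:\ \sigma(K_0\cap B_R(x))\ge t\}\in(0,\infty].
$$

\begin{thm}\label{convex}
There is $C=C(n)$ such that every convex solution satisfies
\begin{equation}\label{law}
\frac{\Lambda(t/C)}{Ct}\le\sup_{M_t}H+\frac1{\sqrt t}\le\frac{C\Lambda(Ct)}{t}\qquad\text{for all }t>0.
\end{equation}
The solution is Type III if and only if $\rec K_0$ has nonempty interior, that is, $M_0$ is a Lipschitz graph over some hyperplane. Otherwise $t\sup_{M_t}|A|^2\to\infty$ as $t\to\infty$.
\end{thm}

\begin{rem}
(1) A convex, rotationally symmetric graph is therefore Type IIb if and only if $u_0'$ is unbounded. This is the optimal form of Cheng's theorem.

(2) A profile which is monotone on $[0,\infty)$ satisfies \eqref{three} if and only if it grows at most linearly, however large its gradient is.

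(3) We do not obtain a criterion for graphs which are neither symmetric nor convex. The two theorems suggest that every graph which is a bi-Lipschitz image of a hyperplane might be Type III. Proposition \ref{counter} disproves this for $n\ge3$. We do not know the answer for $n=2$.
\end{rem}

Now let $n\geq 2$, and let $u_0$ be convex and \emph{superlinear}: $u_0(y)/|y|\to\infty$. The \emph{tip} $p_t$ is the lowest point of $M_t$. Denote its height by $h(t)$ and its mean curvature by $\Ht(t)$. Let $T(z)$ be the extinction time of the convex body $\Omega_z=\{u_0\le z\}$ under mean curvature flow in $\R^n$. The function $\sqrt T$ is concave, increasing and unbounded (Section \ref{sec:rate}). Let $\zeta$ be its inverse and $\zeta'$ the right derivative.

\begin{thm}\label{rate}
Let $n\ge2$ and let $u_0$ be convex and superlinear. Then $T(h(t))/t\to1$, and for every $\epsilon\in(0,1)$ and all large $t$,
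\begin{equation}\label{speed}
(1-\epsilon)\,\zeta'\big((1-\epsilon)\sqrt t\big)\le2\sqrt t\,\Ht(t)\le(1+\epsilon)\,\zeta'\big((1+\epsilon)\sqrt t\big).
\end{equation}
\end{thm}

For $n=2$ we have $T(z)=\operatorname{Area}(\Omega_z)/2\pi$. For rotationally symmetric data we have $\zeta(s)=u_0(\sqrt{2(n-1)}\,s)$. Table 1 lists some consequences.

\begin{table}[ht]
\caption{Tip curvature of convex Type IIb graphs. In the last row $n=2$, $p,q>1$, $\beta=pq/(p+q)$ and $V=\operatorname{Area}(\Omega_1)$.}
\begin{tabular}{|c|c|}
\hline
Initial graph & $\Ht(t)$ as $t\to\infty$\\ \hline
$u_0(r)\sim r\log r$ & $\sim\sqrt{(n-1)/(8t)}\,\log t$\\ \hline
$u_0(r)\sim r^\alpha$, $\alpha>1$ & $\sim\alpha(n-1)\,(2(n-1)t)^{\alpha/2-1}$\\ \hline
$u_0(r)=\cosh r$ & $\exp\big((1+o(1))\sqrt{2(n-1)t}\,\big)$\\ \hline
$|y_1|^p+|y_2|^q$ & $\sim\beta\,(2\pi/V)^\beta\,t^{\beta-1}$\\ \hline
\end{tabular}
\end{table}

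Finally we identify the shape of the tip. No noncollapsing condition is assumed, and the limit may be taken along any sequence of times.

\begin{thm}\label{bowl}
Let $n\ge2$ and let $u_0$ be convex and superlinear. Consider the flows
\begin{equation}\label{rescale}
s\mapsto\Ht(t)\big(M_{t+s/\Ht(t)^2}-p_t\big).
\end{equation}
(A) Along any sequence $t_j\to\infty$, a subsequence converges locally smoothly on $\R^{n+1}\times\R$ to a noncollapsed convex translating soliton.

(B) If $n=2$, or if $u_0$ is rotationally symmetric, the flows converge as $t\to\infty$ to the bowl with velocity $e_{n+1}$ and tip at the origin at $s=0$.

(C) If $u_0$ is rotationally symmetric, then $\sup_{M_t}H/\Ht(t)\to1$.
\end{thm}

Thus the rate and the tip behavior found in \cite{IWZ} for special families hold for all convex, rotationally symmetric graphs of the same growth. Superlinearity is necessary in (B). Without it $\rec K_0$ is larger than a ray, so the same is true for any limit of rescalings, and the limit is not the bowl. Symmetry cannot be dropped in (C), by Remark \ref{unbounded}.

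Section \ref{sec:radial} proves Theorem \ref{radial} and gives the counterexample. Theorem \ref{convex} is proved in Section \ref{sec:convex}, Theorem \ref{rate} and Table 1 in Section \ref{sec:rate}, and Theorem \ref{bowl} in Section \ref{sec:bowl}. The appendix collects the facts about convex solutions that we use.

\section{Proof of Theorem \ref{radial}}\label{sec:radial}

We begin with a general criterion, which needs neither graphicality nor a sign on the curvature. Write $x_0=x(\cdot,0)$.

\begin{thm}\label{general}
Let $x:M^n\times[0,\infty)\to\R^{n+1}$ be an immersed solution. Suppose there are relatively compact open sets $U_j\subset M^n$, points $p_j\in U_j$ and numbers $\lambda_j>0$ such that the maps $X_j=(x_0-x_0(p_j))/\lambda_j$ satisfy:
\begin{enumerate}
\item $\inf_{\partial U_j}|X_j|\to\infty$;
\item the set $Y$ of limit points of the sets $X_j(U_j)$ is a proper subset of a hyperplane $\Pi$.
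\end{enumerate}
Then the solution is Type IIb.
\end{thm}

\begin{proof}
Suppose it is Type III. The flows $X_j(p,t)=(x(p,\lambda_j^2t)-x_0(p_j))/\lambda_j$ then satisfy, with $C$ independent of $j$,
\begin{equation}\label{displace}
|A|\le C/\sqrt t,\qquad|X_j(p,t)-X_j(p,0)|\le C\sqrt t.
\end{equation}
Fix $t>0$, and let $\bar B_R(q)$ be disjoint from $\Pi$. For large $j$, the inequality $|X_j-q|^2+2ns\ge R^2$ holds on the parabolic boundary of $U_j\times[0,t]$, by (1), (2) and \eqref{displace}. Its left side solves the heat equation on the flow, so it also holds at $s=t$. The balls $B_{\sqrt{R^2-2nt}}(q)$ obtained in this way cover $\R^{n+1}\setminus\Pi$. Hence all limit points of $X_j(U_j,t)$ lie in $\Pi$.

At time $t$ the curvature is bounded, $X_j(p_j,t)$ is bounded, and the distance from $p_j$ to $\partial U_j$ tends to infinity. So the pointed immersions subconverge to a complete immersed hypersurface contained in $\Pi$. Such an immersion covers $\Pi$. By \eqref{displace}, every point of $\Pi$ is then within $C\sqrt t$ of the closed set $Y$. Letting $t\to0$ gives $Y=\Pi$, a contradiction.
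\end{proof}

The theorem applies to graphs. Indeed, if a graph is Type III, then the bound on $H$ is integrable at $t=0$. The normal parametrization therefore extends continuously to $t=0$, as a proper map onto $M_0$, and we may pull back subsets of $M_0$ by it.

For the converse direction we need a gradient estimate from one side only. The proof uses Kruzhkov's doubling of variables, as developed in \cite{AC}.

\begin{lem}\label{oneside}
Let $I=[r_0-5,r_0+5]$ with $r_0\ge n+5$. Let $u\in C(I\times[0,1])$ solve
$$
u_t=\frac{u_{rr}}{1+u_r^2}+\frac{n-1}{r}u_r
$$
for $t>0$. If $u(a,0)-u(b,0)\le m$ for all $a\le b$ in $I$, then $u_r\ge-C(n,m)$ on $[r_0-1,r_0+1]\times[\frac12,1]$.
\end{lem}

\begin{proof}
The function $g(s)=s_+^3/(2-s)$, $s<2$, is $C^2$, convex and nondecreasing, and $C_1=\sup g''/(1+g'^2)$ is finite. Put $\phi=g(r_0-2-a)$ and $\psi=g(b+t-r_0-3)$. Let $k\in\{1,2\}$, and let $\omega(\ell,t)\ge0$ be concave and nondecreasing in $\ell$. On $\{r_0-4<a\le b<r_0+5-t\}$ consider
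$$
P=u(a,t)-u(b,t)-\omega(b-a,t)-k\phi-k\psi .
$$
Then $P\le0$ for $a=b$, and $P\to-\infty$ at the other two sides. At a positive maximum with $t>0$,
\begin{align*}
u_r(a)&=-\omega'+k\phi',&u_{rr}(a)&\le\omega''+k\phi'',\\
u_r(b)&=-\omega'-k\psi',&-u_{rr}(b)&\le\omega''+k\psi''.
\end{align*}
Since $\phi'\le0\le\psi'$ and $n-1\le a<b$, we have $(n-1)(u_r(a)/a-u_r(b)/b)\le k\psi'=k\psi_t$. Therefore
\begin{equation}\label{Pt}
0\le P_t\le\frac{\omega''}{1+(\omega'+k|\phi'|)^2}+2kC_1-\omega_t.
\end{equation}

First take $k=1$ and $\omega=m+3C_1t$. Then $P\le0$ at $t=0$, and \eqref{Pt} is impossible. Hence
\begin{equation}\label{first}
u(a,t)-u(b,t)\le m'+\phi+\psi,\qquad m'=m+3C_1.
\end{equation}

Next take $k=2$ and $\omega=\frac t\lambda\log\big(1+\ell e^{\lambda(m'+1)/t}\big)$, with $\lambda>0$ to be chosen. Wherever $P>0$, \eqref{first} gives $\omega+\phi+\psi<m'$. At such points $2|\phi'|\le C_2(m)$ and $\ell\le e^{-\lambda/t}$, and
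$$
\omega'=\tfrac t\lambda e^{\lambda(m'+1-\omega)/t}\ge1,\qquad\omega''=-\tfrac\lambda t\,\omega'^2,\qquad\omega_t\ge-\tfrac{m'+1}t .
$$
The bound on $\ell$ and the continuity of $u$ show that a positive supremum of $P$ is attained at some $t>0$. There \eqref{Pt} gives
$$
0\le-\frac{\lambda}{t\,(1+(1+C_2)^2)}+4C_1+\frac{m'+1}{t},
$$
which is false for $\lambda=\lambda(m)$ large. So $P\le0$. The cutoffs vanish for $a,b\in[r_0-2,r_0+2]$, and letting $b\downarrow a$ gives $-u_r\le\omega'(0,t)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{radial}.}
(B) Choose $r_j$ such that $m_j=\min_{|y|=r_j}u_0-u_0(0)$ satisfies $m_j/r_j\to\infty$. Let $U_j$ be the graph over $\{|y|<r_j\}$, let $p_j$ be a lowest point of it, and let $\lambda_j=\sqrt{m_jr_j}$. Then Theorem \ref{general} applies, with $Y$ contained in a ray.

(A) Suppose \eqref{three} fails for every $\kappa$. After replacing $u$ by $-u$ if necessary, there are $a_j<b_j<c_j$ with
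$$
\min\{u_0(a_j),u_0(c_j)\}-u_0(b_j)\ge j^4\ell_j,\qquad\ell_j=c_j-a_j,
$$
where $b_j$ minimizes $u_0$ on $[a_j,c_j]$. If $n=1$, apply Theorem \ref{general} to the graph over $(a_j,c_j)$ with $\lambda_j=j\ell_j$.

If $n\ge2$, we may assume $b_j\ge0$. Let $U_j$ be the graph over $\{a_j<|y|<c_j\}$, and let $p_j$ be the point over $b_je_1$. If $b_j\ge j^2\ell_j$ along a subsequence, take $\lambda_j=j\ell_j$; then $Y$ lies in a half-hyperplane. Otherwise take $\lambda_j=j^3\ell_j$; then $Y$ lies in a ray. In both cases $|X_j|\ge j$ on $\partial U_j$, so the solution is Type IIb.

Conversely, assume \eqref{three}. This condition is scale invariant, so it suffices to bound $|A|$ at time $1$, at the point $X$ over $r_0e_1$. By \cite[Theorem 3.1]{EH91}, $|A|(X,1)\le C(n,c)$ provided that $\langle\nu,e\rangle\ge c>0$ in $B_1(X)\times[\frac12,1]$ for some fixed unit vector $e$. We verify this with $c=c(n,\kappa)$.

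Let $n\ge2$ and $0\le r_0\le n+5$. Applying \eqref{three} to $-r<0<r$ gives $|u_0(r)-u_0(0)|\le2\kappa r$. By \cite{CM}, a solution of \eqref{graph} on $B_{\sqrt{2n+1}R}\times[0,R^2]$ satisfies
$$
\log|Du|(0,R^2/4n)\le C(n)\big(1+R^{-1}\sup|u(\cdot,0)|\big)^2.
$$
So $|Du|\le C(n,\kappa)$ on $B_{n+7}\times[\frac12,1]$, and $e=-e_{n+1}$ works.

Now let $r_0\ge n+5$. For $n=1$ this can be arranged by a translation. Write $[\alpha,\beta]=[r_0-5,r_0+5]$. Replacing $u$ by $-u$ if necessary, assume $u_0(\alpha)\le u_0(\beta)$. For $a\le b$ in $[\alpha,\beta]$, \eqref{three} gives
$$
u_0(a)\le\max\{u_0(\alpha),u_0(b)\}+10\kappa,\qquad u_0(b)\ge u_0(\alpha)-10\kappa.
$$
Hence $u_0(a)-u_0(b)\le20\kappa$, and Lemma \ref{oneside} gives $u_r\ge-C$. In $B_1(X)$ we have $\langle y/|y|,e_1\rangle\ge\frac12$, and $\nu=(u_r\,y/|y|,-1)/\sqrt{1+u_r^2}$. So the unit vector in the direction $(e_1,-C-1)$ works. \hfill$\Box$

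\medskip

\begin{prop}\label{counter}
For $n\ge3$ there is a smooth entire graph which is the image of a hyperplane under a bi-Lipschitz homeomorphism of $\R^{n+1}$, and whose flow is Type IIb.
\end{prop}

\begin{proof}
Choose a diffeomorphism $\Phi$ of $\R^n$, equal to the identity outside the unit ball, such that the flow $\Sigma_t$ of $\Sigma=\{\Phi_1=0\}$ becomes singular in finite time. The standard neckpinch will do: join a ball to the hyperplane by a thin neck which is encircled by Angenent's torus \cite{Ang}. Let $q_k=2\cdot4^ke_1$ for $k\geq1$. Define $\Psi(y)=q_k+4^k\Phi(4^{-k}(y-q_k))$ on the disjoint balls $B_{4^k}(q_k)$, and $\Psi(y)=y$ elsewhere. Put $u_0=\Psi_1^3$.

The bi-Lipschitz map $\Psi\times\mathrm{id}$ sends the graph of $u_0$ to the graph of $y_1^3$. The latter is a Lipschitz graph over $(e_{n+1}-e_1)^\perp$, which proves the first claim.

Translate the point $(q_k,8\cdot64^k)$ to the origin and rescale by $4^{-k}$. The graph becomes $\{\Phi_1(y)=(8+16^{-k}z)^{1/3}-2\}$ on any given compact set, for $k$ large. So it converges locally smoothly to $\Sigma\times\R$. Suppose the flow is Type III. Then the rescaled flows satisfy $|A|^2\le C/t$. By pseudolocality \cite{CY}, they also satisfy $|A|\le C'$ on each compact set for $t\le t_0$ and $k$ large, where $C'$ and $t_0>0$ depend only on $\Sigma$. A subsequence thus converges to a complete solution on $[0,\infty)$ which has bounded curvature and starts at $\Sigma\times\R$. Solutions with bounded curvature are unique \cite{CY}, so this solution is $\Sigma_t\times\R$, a contradiction.
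\end{proof}

\section{Proof of Theorem \ref{convex}}\label{sec:convex}

For a convex body $Q\subset\R^{n+1}$, let $a_1\le\dots\le a_{n+1}$ be the semi-axes of its John ellipsoid. The body contains this ellipsoid and lies in its $(n+1)$-fold dilate. So its width along the $i$-th axis is at most $2(n+1)a_i$, and
\begin{equation}\label{john}
\pi a_1a_2\le\sigma(Q)\le\pi(n+1)^2a_1a_2.
\end{equation}

We use two barriers built from the grim reaper. Both have the form
$$
F=-w\log\cos(x_1/w)+\psi(x'),\qquad x=(x_1,x').
$$
Where $DF\ne0$, the trace over $DF^\perp$ of the Hessian of the first term is
\begin{equation}\label{trace}
\frac1w\cdot\frac{(1+\tan^2(x_1/w))\,|D\psi|^2}{\tan^2(x_1/w)+|D\psi|^2}.
\end{equation}
This is at most $1/w$ if $|D\psi|\le1$, and at least $1/w$ if $|D\psi|\ge1$.

\begin{lem}\label{inner}
There is $C=C(n)$ such that every convex body $Q\subset K_0$ with $\sigma(Q)\ge Ct$ meets $K_t$.
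\end{lem}

\begin{proof}
Use the principal axes of the John ellipsoid as coordinates. Take $w=a_1/\pi$ and $\psi=\sqrt{w^2+|x'|^2}-w$. By \eqref{trace}, $\tr_{DF^\perp}D^2F\le(n+1)/w$. So the compact convex sets $\{F\le a_2/6-(n+1)t/w\}$ shrink at least as fast as by mean curvature. At $t=0$ the set lies in $\{|x_1|\le a_1/2,\ |x'|\le a_2/2\}$, which is inside the ellipsoid. By the avoidance principle, $0\in K_t$ for $t\le a_1a_2/(6\pi(n+1))$. Now use \eqref{john}.
\end{proof}

\begin{lem}\label{outer}
Let $w>0$ and $L\ge4nw$. If, in some Euclidean coordinates,
$$
K_{t_0}\cap\bar B_{5L}(0)\subset\{|x_1|\le w,\ x_2\le L\},
$$
then $0\notin K_{t_0+9wL}$.
\end{lem}

\begin{proof}
Write $x=(x_1,x_2,x'')$ and take $\psi=x_2-|x''|^2/L$. The sets $K_t$ decrease, so the inclusion persists for $t\ge t_0$. On $K_t\cap\bar B_{5L}$ the first term of $F$ lies in $[0,w]$, and so $F\le2L$. If also $F\ge-3L$, then $-4L\le x_2\le L$ and $|x''|^2\le5L^2$, so $|x|<5L$.

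Suppose that the maximum of $F+(t-t_0)/2w$ over $x\in K_t\cap\bar B_{5L}$, $t_0\le t\le t_0+9wL$, exceeds $2L$. At a maximum point, $t>t_0$ and $F>-3L$, so $|x|<5L$. Since $DF\ne0$, the point lies on $M_t$, and the tangent space there is $DF^\perp$. By \eqref{trace},
$$
0\le(\partial_t-\Delta_{M_t})F+\frac1{2w}\le-\frac1w+\frac{2(n-1)}L+\frac1{2w}<0,
$$
which is absurd. Hence $F\le-5L/2$ on $K_{t_0+9wL}\cap\bar B_{5L}$, whereas $F(0)=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{convex}.}
Let $x\in M_t\subset K_0$. By Lemma \ref{inner}, $\dist(x,K_{4t})\le\Lambda(4Ct)$. Then \eqref{Hupper} with $t'=4t$ gives $H(x,t)\le\Lambda(4Ct)/2t$. Since also $\Lambda(t)\ge\sqrt{t/\pi}$, the upper bound in \eqref{law} follows.

For the lower bound, put $1/r=\sup_{M_t}H+t^{-1/2}$, which we may assume finite. Then $r\le t/r$. Let $x\in K_0$. By \eqref{Hlower} there is $q\in K_t$ with $|x-q|\le2t/r$. By Proposition \ref{basic}(3), the body $Q=K_0\cap\bar B_{2t/r}(q)$ contains a ball of radius $r$. So $a_1\ge r/(n+1)$.

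Suppose that $a_1a_2\le\epsilon t$. Set $w=2(n+1)a_1$ and $L=8n(n+1)a_2$. If $\epsilon=\epsilon(n)$ is small, then $5L\le2t/r$ and $9wL\le t$. Apply Lemma \ref{outer} with origin $q$ and with the axes of the John ellipsoid. It gives $q\notin K_t$, a contradiction. Hence $\sigma(K_0\cap\bar B_{4t/r}(x))\ge\sigma(Q)\ge\pi\epsilon t$. As $x$ is arbitrary, $\Lambda(\pi\epsilon t)\le4t/r$. This proves \eqref{law}.

If $\rec K_0$ has interior points, then $\sigma(K_0\cap B_R(x))\ge R^2\sigma(\rec K_0\cap B_1)$ for all $x\in K_0$. So $\Lambda(t)/\sqrt t$ is bounded. If not, $\rec K_0$ lies in a hyperplane, and $\sigma(K_0\cap B_R(x))=o(R^2)$ as $R\to\infty$ for fixed $x$. So $\Lambda(t)/\sqrt t\to\infty$. The remaining claims follow from \eqref{law} and $|A|\le H\le\sqrt n|A|$. \hfill$\Box$

\begin{rem}\label{unbounded}
Let $n=2$, and let $u_0$ be the Legendre transform of $\max\{\xi_1^4,\xi_2^2\}$. It is convex and superlinear. Over $(4p^3,0)$ the epigraph has the outer normals $(p,\pm p^2,-1)$, whose directions become antipodal as $p\to\infty$. So $K_0$ lies in wedges of arbitrarily small angle whose edges meet $K_0$, and $\Lambda\equiv\infty$. By \eqref{law}, $\sup_{M_t}H=\infty$ for every $t>0$.
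\end{rem}

\section{Proof of Theorem \ref{rate} and Table 1}\label{sec:rate}

In this section and the next, $u_0$ is convex and superlinear, and $\min u_0=u_0(0)=0$. Since $K_0$ contains no line, $M_t$ has positive principal curvatures for $t>0$. In particular the tip is unique.

The extinction time $T(\Omega)$ of a convex body $\Omega\subset\R^n$ is the supremum of the extinction times of the smooth, uniformly convex bodies inside it. It is monotone in $\Omega$ and homogeneous of degree two. Let $\rho(z)$ be the inradius of $\Omega_z$. Then $\rho(z)\to\infty$ and $\operatorname{diam}\Omega_z=o(z)$.

By John's theorem, some planar projection of $\Omega_z$ has area at most $C\rho(z)\operatorname{diam}\Omega_z$. Comparison with a ball, and with the cylinder over this projection, gives
\begin{equation}\label{Tbound}
\frac{\rho(z)^2}{2(n-1)}\le T(z)\le C\rho(z)\operatorname{diam}\Omega_z=o(z\rho(z)).
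\end{equation}
Since $\theta\Omega_z+(1-\theta)\Omega_{z'}\subset\Omega_{\theta z+(1-\theta)z'}$, Lemma \ref{BM} shows that $\sqrt T$ is concave. Being nondecreasing and unbounded, it is strictly increasing. Its inverse $\zeta$ is convex.

S\'aez and Schn\"urer \cite{SS} showed that the level set at infinite height of a complete graph moves by mean curvature in $\R^n$. The next lemma is a quantitative statement of this kind at finite height.

\begin{lem}\label{level}
Let $\Omega(t)\subset\R^n$, $0\le t<T(\Omega)$, be the flow of a smooth, uniformly convex body $\Omega$. Let $(E_t,v)$ be either $(\Omega(t),u)$ or $(\overline{\R^n\setminus\Omega(t)},-u)$. Then for all $w>0$ and $q\in E_t$,
$$
v(q,t)\le\sup\{v(y,0):\dist(y,E_0)\le2w\}+t/w.
$$
\end{lem}

\begin{proof}
Let $G(s)=-w\log\cos(s/w)$ and $c>1/w$. Consider $v(y,t)-G(|y-q|)-ct$ for $q\in E_t$, $|y-q|<\pi w/2$ and $0\le t\le t_1<T(\Omega)$. This function attains its maximum; in the second case we use $u\ge u_0\to\infty$. It suffices to show that the maximum occurs at $t=0$. Suppose it occurs at $t>0$.

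If $q$ is interior to $E_t$, then $y=q$ and $D^2v\le0$. So $c\le v_t\le0$, which is false. Hence $q\in\partial\Omega(t)$, and $y=q+s\eta$ with $s\ge0$ and $\eta$ a unit normal at $q$. Varying $y$ alone gives $Dv=G'(s)\eta$ and $D^2v(\eta,\eta)\le G''(s)$. Now move $q$ on the flow $\partial\Omega(t)$, keeping $y-q$ fixed. Applying the heat operator of that flow at the maximum gives $c\le v_t-\tr_{\eta^\perp}D^2v$. By \eqref{graph},
$$
c\le\frac{D^2v(\eta,\eta)}{1+|Dv|^2}\le\frac{G''(s)}{1+G'(s)^2}=\frac1w,
$$
a contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{rate}.}
Fix a small $\delta>0$ and put $w=\delta\rho(z)/2$. With dilations about an incenter of $\Omega_z$, choose smooth, uniformly convex bodies $\Omega^\pm$ such that
$$
(1-2\delta)\Omega_z\subset\Omega^-\subset(1-\delta)\Omega_z,\qquad(1+\delta)\Omega_z\subset\Omega^+\subset(1+2\delta)\Omega_z.
$$
Then $u_0\le z$ within distance $2w$ of $\Omega^-$, and $u_0\ge z$ within distance $2w$ of the complement of $\Omega^+$. Apply the first case of Lemma \ref{level} to $\Omega^-$ and the second to $\Omega^+$, up to their extinction times. Since $h$ is increasing and $T(z)/w=o(z)$ by \eqref{Tbound}, we get, as $z\to\infty$,
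$$
h\big((1-2\delta)^2T(z)\big)\le z+o(z),\qquad h\big((1+2\delta)^2T(z)\big)\ge z-o(z).
$$

Convexity gives $\liminf_{s\to\infty}\zeta((1+\delta)s)/\zeta(s)\ge1+\delta$, so the errors $o(z)$ can be absorbed into the argument of $\zeta$. Put $\varphi(s)=h(s^2)$. As $\delta$ is arbitrary, we conclude that for every small $\delta>0$ and all large $s$,
\begin{equation}\label{sandwich}
\zeta((1-\delta^2)s)\le\varphi(s)\le\zeta((1+\delta^2)s).
\end{equation}
This says that $T(h(t))/t\to1$.

By \eqref{harnack} at the tip, $\varphi$ is convex and $\varphi'(s)=2s\Ht(s^2)$. So \eqref{sandwich} and the convexity of $\zeta$ give
\begin{align*}
\varphi'(s)&\le\frac{\zeta((1+\delta)(1+\delta^2)s)-\zeta((1-\delta^2)s)}{\delta s}\le(1+3\delta)\,\zeta'((1+3\delta)s),\\
\varphi'(s)&\ge\frac{\zeta((1-\delta^2)s)-\zeta((1-\delta)(1+\delta^2)s)}{\delta s}\ge(1-3\delta)\,\zeta'((1-3\delta)s).
\end{align*}
This is \eqref{speed}. \hfill$\Box$

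\medskip
\noindent\textbf{Proof of Table 1.}
In the first three rows, insert $\zeta(s)=u_0(\sqrt{2(n-1)}\,s)$ in \eqref{speed}. By convexity, $u_0\sim r\log r$ implies $u_0'\sim\log r$, and $u_0\sim r^\alpha$ implies $u_0'\sim\alpha r^{\alpha-1}$. In the last row $T(z)=Vz^{1/\beta}/2\pi$, so $\zeta(s)=(2\pi s^2/V)^\beta$. \hfill$\Box$

\section{Asymptotic behavior of Type IIb convex graphs}\label{sec:bowl}

The main point is to show that the tip does not collapse. We use the fact that a thin convex solution hardly loses thickness. This idea is due to Wang \cite{Wa}, who used it for ancient solutions. We need a version on a finite time interval.

\begin{lem}\label{thin}
There are $\epsilon_0,c>0$, depending only on $n$, with the following property. Let $p\in K_t$, $0<\tau_0<t$ and $w=\epsilon_0\sqrt{\tau_0}$. Suppose that $K_{t-\tau_0}\cap\bar B_{\sqrt{\tau_0}}(p)$ lies in a slab of width $w$. Then the projection of $K_0\cap B_{2R}(p)$ to some hyperplane contains an $n$-ball of radius $R=ct/w$.
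\end{lem}

\begin{proof}
Choose coordinates $x=(x_1,x')$ with origin $p$ and with $e_1$ normal to the slab. The origin is interior to $K_{t-\tau}$ for $\tau>0$. Let $D_\tau$ be the projection of $K_{t-\tau}$ to $e_1^\perp$. The recession cone does not depend on time and does not contain $\pm e_1$. So over the interior of $D_\tau$,
$$
K_{t-\tau}=\{-f^-(x',\tau)\le x_1\le f^+(x',\tau)\},
$$
with $f^\pm$ finite, smooth and concave. Put $f=f^++f^-$. Then $f(0,\tau_0)\le w$.

\emph{Step 1.} Let $R_0=\sqrt{\tau_0}/5$. The projection of $K_{t-\tau_0}\cap\bar B_{5R_0}$ contains $\bar B_{R_0}$. Otherwise this set lies in $\{\langle x,e\rangle\le R_0\}$ for some unit vector $e\perp e_1$. Since $9wR_0<\tau_0$, Lemma \ref{outer} would then give $0\notin K_t$. It follows that $f^\pm\ge-w$ on $\bar B_{R_0}$ for all $\tau\ge\tau_0$.

\emph{Step 2.} We claim that if $\tau_0\le\tau<t$ and $f(0,\tau)\le2w$, then
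\begin{equation}\label{wide}
|Df^\pm(0,\tau)|\le\tfrac12,\qquad D_\tau\supset\bar B_{R(\tau)},\quad\text{where }R(\tau)=\frac{\tau}{1000\,w}.
\end{equation}
By concavity and Step 1, $|Df^\pm(0)|\le3w/R_0=15\epsilon_0$, which gives the first part.

Let $d\ge R_0$ be the distance from $0$ to $\partial D_\tau$, which we may assume finite. Then $\langle x,e\rangle\le d$ on $K_{t-\tau}$ for some unit vector $e\perp e_1$. Since $f\ge0$ on $B_d$, we have $|Df(0)|\le2w/d$. Put $\xi=Df^+(0)$. The tangent planes of $f^\pm$ at $0$ give
$$
|x_1-\langle\xi,x'\rangle|\le2w(1+|x'|/d)\quad\text{on }K_{t-\tau}.
$$
Let $N$ be the unit vector in the direction $(1,-\xi)$. Write $e=\alpha e'+\beta N$ with $e'\perp N$ a unit vector, $\alpha\ge\frac12$ and $|\beta|\le\frac12$. On $K_{t-\tau}\cap\bar B_{15d}$ we get
$$
|\langle x,N\rangle|\le32w,\qquad\langle x,e'\rangle\le2d+32w\le3d.
$$
For small $\epsilon_0$, Lemma \ref{outer} applies with $32w$ in place of $w$ and $L=3d$. Since $0\in K_t$, it forces $864\,wd>\tau$. This proves \eqref{wide}.

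\emph{Step 3.} Suppose in addition that $2\tau<t$. In forward time $f^\pm$ are concave solutions of \eqref{graph}, so $f$ is a nonnegative supersolution of the heat equation on $B_{R(\tau)}$ for times in $[t-2\tau,t-\tau]$. If $\theta$ is the time elapsed since $t-2\tau$, then
$$
f(0,2\tau)\Big(1-\frac{\sqrt{|x'|^2+2n\theta}}{R(\tau)}\Big)
$$
is a subsolution. By concavity it lies below $f$ on the parabolic boundary. Hence
$$
f(0,\tau)\ge f(0,2\tau)\big(1-C(n)\,w/\sqrt\tau\big).
$$
Choose $\epsilon_0$ so small that $C(n)\epsilon_0\sum_{i\ge0}2^{-i/2}\le\frac12$. By induction, $f(0,2^k\tau_0)\le2w$ as long as $2^k\tau_0<t$. So \eqref{wide} holds for some $\tau\ge t/2$. Over $B_{R(\tau)}$ it gives $|x_1|\le2w+|x'|/2\le R(\tau)$ on $K_{t-\tau}\subset K_0$. The lemma follows with $c=1/2000$.
\end{proof}

\begin{prop}\label{noncollapse}
Put $\rho_t=\rho(h(t))$. Then $\rho_t\Ht(t)\to\infty$. Moreover, there is $c_1=c_1(n)>0$ such that for all large $t$ and $0<\tau\le c_1\rho_t^2$, the set $K_{t-\tau}\cap\bar B_{\sqrt\tau}(p_t)$ contains a ball of radius $c_1\sqrt\tau$.
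\end{prop}

\begin{proof}
Let $z=h(t)$. By Theorem \ref{rate} and \eqref{Tbound}, $\rho_t^2\le4nt$ and $t=o(z\rho_t)$. By \eqref{harnack} with $t'=0$, $z\le2t\Ht(t)$. This gives the first claim.

By John's theorem, it remains to show that the set in question lies in no slab of width $w=\epsilon_0\sqrt\tau$. Suppose it does. Let $Q=K_0\cap\{x_{n+1}\le2z\}$, with John semi-axes $a_i$. The body $\frac13Q\subset K_0$ misses $K_t$, so $a_1a_2\le Ct$ by Lemma \ref{inner}. Since $Q\supset\Omega_z\times[z,2z]$, we have $a_1\ge\rho_t/(n+1)$.

Also $Q\supset K_0\cap B_z(p_t)$. By Lemma \ref{thin} and convexity, the projection of $Q$ to some hyperplane contains an $n$-ball of radius $\min\{ct/w,z/2\}$. This hyperplane contains a direction in the span of the first two John axes, so $(n+1)a_2\ge\min\{ct/w,z/2\}$. Altogether
$$
\rho_t\min\{ct/w,\,z/2\}\le C(n)\,t.
$$
As $t=o(z\rho_t)$, this forces $w\ge c'(n)\rho_t$ for large $t$. That is impossible if $c_1$ is small.
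\end{proof}

We recall three known results.
\begin{enumerate}
\item[(a)] A sequence of convex flows which all contain a fixed ball at time $s_0$ subconverges locally smoothly, up to and including time $s_0$, away from the initial time. This follows from the interior estimate \cite[Proposition 2.1]{BLL}.
\item[(b)] A nonflat convex ancient solution either lies in a slab or sweeps out $\R^{n+1}$. In the second case it is noncollapsed, and its blow-down is a shrinking cylinder $\R^k\times S^{n-k}$ of multiplicity one, with $0\le k\le n-1$ \cite{Wa,BLL}.
\item[(c)] An ancient solution with such a blow-down is a round cylinder, an ancient oval, a bowl or a flying wing translator, possibly times a Euclidean factor \cite{BL}. If $k=1$, it is a round cylinder, a compact oval or the bowl \cite{BC,CHH,CHHW}.
\end{enumerate}
Parts (B) and (C) of Theorem \ref{bowl} need (c) only for $k=1$.

\medskip
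\noindent\textbf{Proof of Theorem \ref{bowl}.}
(A) Put $H_j=\Ht(t_j)$. For numbers $\mu_j\ge H_j$ let
$$
K^j_s=\mu_j\big(K_{t_j+s/\mu_j^2}-p_{t_j}\big).
$$
For $s\le0$, $K^j_s$ contains the upward vertical ray from the origin, and by \eqref{harnack},
\begin{equation}\label{half}
K^j_s\subset\{x_{n+1}\ge2sH_j/\mu_j\}.
\end{equation}
By Proposition \ref{noncollapse}, for each $s<0$ and large $j$, the set $K^j_s\cap\bar B_{\sqrt{|s|}}$ contains a ball of radius $c_1\sqrt{|s|}$. By (a), a subsequence converges smoothly for $s<0$ to a convex ancient flow $K^\infty_s$, which lies in no slab.

We claim that for $\mu_j=H_j$, every local Hausdorff limit of $K^j_0$ has nonempty interior. Otherwise, by a diagonal argument, some choice with $\mu_j/H_j\to\infty$ also gives a limit with empty interior. For that choice, \eqref{half} shows that $0\in\partial K^\infty_s$ for all $s<0$. So $H$ vanishes at the origin, and by the strong maximum principle $K^\infty_s$ is the half-space $\{x_{n+1}\ge0\}$. Then the sets $K^j_{-1}$ contain a fixed ball of radius $\sqrt{2n+1}$. Hence the sets $K^j_0$ contain a fixed unit ball, a contradiction.

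Now take $\mu_j=H_j$. By the claim and (a), the convergence is smooth up to $s=0$. The limit has $H=1$ and $\nu=-e_{n+1}$ at $(0,0)$, so (b) and (c) apply. Its recession cone contains $e_{n+1}$, but not $-e_{n+1}$, by \eqref{half}. This excludes cylinders and ovals, so the limit is a translator.

In particular $K^\infty_0$ contains arbitrarily large balls. So for each $s>0$ the sets $K_s^j$ contain a fixed ball when $j$ is large, and the convergence extends to all $s\in\R$. The limit is the same translator, by the uniqueness in Proposition \ref{basic}(1).

(B) The factor $\R^k$ of the blow-down contains $e_{n+1}$, so $1\le k\le n-1$. If $n=2$, then $k=1$. If $u_0$ is rotationally symmetric, this factor is $O(n)$-invariant, and again $k=1$. So the limit is a bowl. Its recession cone shows that its axis is vertical. The values of $\nu$ and $H$ at $(0,0)$ fix its tip and its speed. Thus the limit is independent of the sequence.

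(C) Fix $m>0$. Put $t'=t+m/\Ht(t)^2$ and $b=\sqrt{2n(t'-t)}$. By (B), $h(t')-h(t)=(m+o(1))/\Ht(t)$. Let $x=(y,z)\in M_t$.

If $|y|\le b$, then $x$ is within $b+h(t')-h(t)$ of the part of the axis that lies in $K_{t'}$. If $|y|>b$, then $K_t\supset B^n_{|y|}\times[z,\infty)$ contains a ball of radius $b$ whose center is within $2b$ of $x$, and this center lies in $K_{t'}$. In both cases $\dist(x,K_{t'})\le h(t')-h(t)+2b$. Since $t\Ht(t)^2\to\infty$, \eqref{Hupper} gives
$$
\limsup_{t\to\infty}\frac{\sup_{M_t}H}{\Ht(t)}\le1+2\sqrt{\frac{2n}{m}}.
$$
Let $m\to\infty$. \hfill$\Box$

\section{Appendix}

The material here is essentially known. Inclusion \eqref{harnack} is an integrated form of Hamilton's Harnack inequality \cite{Ha95}; see also \cite{An}. Uniqueness and the Harnack inequality for convex flows without curvature bounds are treated in \cite{DS,BLL}. We give short proofs that fit our definition, in which convexity is assumed only at $t=0$.

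A smooth, uniformly convex body $A$ has a smooth, uniformly convex flow $A_t$ which shrinks to a point \cite{Hu,GH}.

\begin{lem}\label{BM}
Let $A,B$ be smooth, uniformly convex bodies, let $\theta\in(0,1)$, and let $E=\theta A+(1-\theta)B$. If $a,b\geq0$, $a^2<T(A)$, $b^2<T(B)$ and $c=\theta a+(1-\theta)b$, then
$$
\theta A_{a^2}+(1-\theta)B_{b^2}\subset E_{c^2}.
$$
In particular $\sqrt{T(E)}\ge\theta\sqrt{T(A)}+(1-\theta)\sqrt{T(B)}$.
\end{lem}

\begin{proof}
Under the flow, the support function $S$ satisfies $S_t=-\tr\mathfrak r^{-1}$, where $\mathfrak r=\nabla^2S+Sg$ on the sphere. The map $(a,\mathfrak r)\mapsto a^2\tr\mathfrak r^{-1}$ is jointly convex. So the support function of $\theta A_{a^2\tau}+(1-\theta)B_{b^2\tau}$, $0\le\tau\le1$, satisfies $S_\tau\le-c^2\tr\mathfrak r^{-1}$. By the maximum principle, these bodies lie in $E_{c^2\tau}$.
\end{proof}

\begin{prop}\label{basic}
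Let $K_t$ be a convex solution.
\begin{enumerate}
\item The sets $K_t$ are convex, decrease in $t$, and are determined by $K_0$.
\item If $t>0$ and $x\in M_t$ has outer normal $\nu$, then for all $t'\ge0$ and $q\in K_{t'}$,
\begin{equation}\label{harnack}
\langle q-x,\nu\rangle\le2\sqrt t\,(\sqrt t-\sqrt{t'})\,H(x,t).
\end{equation}
Consequently $\rec K_t=\rec K_0$, and
\begin{align}
H(x,t)&\le\frac{\dist(x,K_{t'})}{2\sqrt t\,(\sqrt{t'}-\sqrt t)}&&\text{for }t'>t,\label{Hupper}\\
\dist(q,K_t)&\le2t\sup_{M_t}H&&\text{for }q\in K_0.\label{Hlower}
\end{align}
\item For $t>0$, either $K_t$ is a half-space, or $M_t$ is the product of a Euclidean factor and a hypersurface with positive principal curvatures. If $H\le1/r$ on $M_t$, then $K_t$ is a union of closed balls of radius $r$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Assume that $0$ is interior to $K_0$. Exhaust the interior of $K_0$ by an increasing sequence of smooth, uniformly convex bodies $A^j$. By the avoidance principle, $A^j_t\subset K_t$.

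The closed sets $W_t=\R^{n+1}\setminus\bigcup_j\operatorname{int}A^j_t$ form a weak set flow, that is, they avoid every compact smooth flow which is initially disjoint from them. Indeed, such a flow starts inside a single $A^j_t$ and stays there. For $\lambda<1$ the sets $\lambda K_{t/\lambda^2}$ also form a weak set flow, and $\dist(\lambda K_0,W_0)>0$ by convexity. By White's theorem \cite{Wh}, two weak set flows in Euclidean space which start a positive distance apart remain disjoint. Letting $\lambda\to1$ gives $K_t=\overline{\bigcup_jA^j_t}$, and (1) follows.

(2) Apply Lemma \ref{BM} with $A=B=A^j$ and let $j\to\infty$. We find that $(1-\theta)x+\theta q\in K_{t_\theta}$, where $\sqrt{t_\theta}=(1-\theta)\sqrt t+\theta\sqrt{t'}$. Differentiating the signed distance from this point to $M_{t_\theta}$ at $\theta=0$ gives \eqref{harnack}. The case $t'=0$ shows that $\rec K_0\subset\rec K_t$. It also gives \eqref{Hlower}, on taking for $x$ the point of $K_t$ nearest to $q\notin K_t$. The case $t'>t$ gives \eqref{Hupper}.

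(3) By (2), $K_t$ is not a slab, so $M_t$ is connected. The splitting follows from the strong maximum principle for the second fundamental form \cite{Ha86}. The last claim is Blaschke's rolling theorem. To prove it, discard the Euclidean factor. The support function $S$ of $K_t$ is then smooth in the interior of its domain, which is a convex cone, and the principal radii are at least $r$. So $S(\xi)-r|\xi|$ is convex there. It is therefore the support function of a closed convex set $K'$, and $K_t=K'+\bar B_r$.
\end{proof}

\end{document}
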